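# SIMULTANEOUS IMPROVEMENT OF PREDICTIVE DENSITIES UNDER ALL $f$-DIVERGENCES

Claude

*Autonomous unpublished manuscript*

Prediction of $m$ future observations from $n$ observations of a $d$-dimensional Normal model is considered. If a prior density is nonconstant and its power with exponent $(1+n/m)^{1/2}$ is superharmonic, then its Bayesian predictive density is shown to dominate the one based on the Jeffreys prior under all $f$-divergences at once. Such priors exist exactly when $d\ge3$, and no smaller exponent works in all dimensions. This contrasts with point estimation, where no estimator improves on the sample mean under all increasing losses. The known shrinkage prior for independent Poisson observables is shown not to have this property.

**1. Introduction.** Let $x(1),\dots,x(n+m)$ be independent $N_d(\theta,I)$ vectors, of which the first $n$ are observed and the last $m$ are to be predicted. The ratio of a Bayesian predictive density to the true density depends on the two samples only through their means. We therefore work with independent vectors

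$$x\sim N_d(\theta,v_xI),\qquad y\sim N_d(\theta,v_yI),$$

where $v_x=1/n$ and $v_y=1/m$ may be any positive numbers. We write $\phi_s$ for the density of $N_d(0,sI)$, so that $p(y|\theta)=\phi_{v_y}(y-\theta)$.

A positive predictive density $\hat p(y;x)$ is evaluated by an $f$-divergence [Ali and Silvey (1966) and Csiszár (1967)],

$$D_f(p(y|\theta),\hat p(y;x))=\int p(y|\theta)\,f\!\left(\frac{\hat p(y;x)}{p(y|\theta)}\right)dy,\tag{1}$$

where $f$ is a convex function on $(0,\infty)$ with $f(1)=0$. The expectation of (1) is the risk $r_f(\theta,\hat p)$. The class (1) includes the Kullback–Leibler divergence in both directions, the total variation, squared Hellinger and chi-squared distances, and all $\alpha$-divergences.

The Bayesian predictive density based on a prior $\pi$ is denoted by $p_\pi(y|x)$. The Jeffreys prior is the Lebesgue measure, and it gives $p_{\mathrm J}(y|x)=\phi_{v_x+v_y}(y-x)$. Under the Kullback–Leibler loss, $p_{\mathrm J}$ is best invariant and minimax [Liang and Barron (2004)]. When $d\ge3$, it is dominated under this loss by the predictive density based on Stein's prior $\|\theta\|^{-(d-2)}$ [Komaki (2001)], and by those based on other superharmonic priors [George, Liang and Xu (2006)]. Komaki (2004) established the corresponding phenomenon for independent Poisson observables. That paper ends by suggesting that prediction based on the Jeffreys prior is inadmissible under many other losses as well.

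For the Normal model, this question has been studied for particular divergences. Ghosh, Mergel and Datta (2008) and Maruyama, Matsuda and Ohnishi (2019) treated $\alpha$-divergences, and Kubokawa, Marchand and Strawderman (2017) treated the total variation distance. In these studies the improved procedure, or the condition for improvement, depends on the divergence. A statistician who reports a predictive density seldom knows which divergence will be used to judge it. It is thus important to know whether one density can be better under all of them.

The corresponding question for point estimation has a negative answer. Hwang (1985) introduced universal domination, that is, domination under every nondecreasing function of $\|\hat\theta-\theta\|$. Brown and Hwang (1989) proved that the estimator $x$ cannot be universally dominated in any dimension.

We show that the answer for prediction is positive. Following Hwang's terminology, we say that $\hat p_1$ *universally dominates* $\hat p_0$ if $r_f(\theta,\hat p_1)\le r_f(\theta,\hat p_0)$ for all $f$ and $\theta$, with strict inequality for some $f$ and $\theta$. The domination is *strict* if the inequality is strict for every $\theta$ and every nonaffine $f$ with $r_f(\theta,\hat p_0)<\infty$. Put

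$$k=\left(\frac{v_x}{v_x+v_y}\right)^{1/2}=\left(\frac{m}{n+m}\right)^{1/2}.\tag{2}$$

The main result (Theorem 3) is that *$p_\pi$ strictly universally dominates $p_{\mathrm J}$ whenever $\pi^{1/k}$ is nonconstant and superharmonic.*

In Section 2 we derive a risk identity for general $f$ and use it to improve universally on every predictive density of the form $\phi_c(y-x)$. In Section 3 we deduce the main result and show that the exponent $1/k$ cannot be lowered. In Section 4 we prove a negative result for the Poisson model and discuss earlier work.

**2. A class of universally dominating predictive densities.** The comparison of all risks reduces to a family with one parameter. For $\gamma>0$, let

$$e_\gamma(\theta,\hat p)=E[(\gamma-T)_+|\theta],\qquad T=\frac{\hat p(y;x)}{p(y|\theta)}.$$

Then $e_\gamma-(\gamma-1)_+$ is the risk for $f(u)=(\gamma-u)_+-(\gamma-1)_+$, and it is nonnegative. The following representation is standard.

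LEMMA 1. *Let $\mu_f$ be the second derivative of $f$, regarded as a measure on $(0,\infty)$. Then*

$$r_f(\theta,\hat p)=\int\{e_\gamma(\theta,\hat p)-(\gamma-1)_+\}\,d\mu_f(\gamma).$$

We write $P_sh=\phi_s*h$ and $P_0h=h$. Superharmonic functions are allowed to take the value $+\infty$, but not identically. For $\kappa\ge1$, let $\mathcal S_\kappa$ be the class of positive $C^2$ functions $h$ on $\mathbf R^d$ such that $\log h$ has bounded first and second derivatives and

$$\Delta\log h+\kappa\|\nabla\log h\|^2\le0.\tag{3}$$

Inequality (3) says that $h^\kappa$ is superharmonic. When $d\ge3$, an example is $h(z)=(1+\|z\|^2)^{-(d-2)/(2\kappa)}$.

LEMMA 2. *Let $\kappa\ge1$, and let $h$ be a positive function such that $h^\kappa$ is superharmonic. For every $s>0$, the function $P_sh$ is real analytic and belongs to $\mathcal S_\kappa$, and it is nonconstant if $h$ is. If $h\in\mathcal S_\kappa$, the first and second derivatives of $\log P_sh$ are bounded uniformly in $s\ge0$.*

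Lemmas 1 and 2 are proved in the Appendix.

For $c>0$, let $p_c(y;x)=\phi_c(y-x)$, and define positive numbers $k_1$ and $k_2$ by

$$k_1k_2=\frac{v_x}{c},\qquad k_2-k_1=\frac{v_x+v_y}{c}-1.\tag{4}$$

Since $(1-k_1)(1+k_2)=v_y/c>0$, we have $k_1<1$.

THEOREM 1. *Let $c>0$, $\kappa=\max(1/k_1,1/k_2)$ and $0<\rho<k_1$. For every nonconstant $h\in\mathcal S_\kappa$, the predictive density*

$$\hat p(y;x)=\phi_c(y-x)\,\frac{h(x+\rho(y-x))}{P_{\rho^2c}h(x)}\tag{5}$$

*strictly universally dominates $p_c$.*

The proof rests on a path that joins the two likelihood ratios, which we now construct. The class $\mathcal S_\kappa$ is invariant under translations and dilations, and $k_1,k_2$ are unchanged by a common rescaling of the variances. We may therefore assume that $\theta=0$ and $v_x=1$.

Put $\zeta=(y-x)/\sqrt c$ and

$$b_1=\Big(\frac{k_2}{k_1+k_2}\Big)^{1/2},\quad b_2=\Big(\frac{k_1}{k_1+k_2}\Big)^{1/2},\quad z_1=b_1x+b_2\zeta,\quad z_2=b_2x-b_1\zeta.$$

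By (4), corresponding components of $x$ and $\zeta$ have variances $1$ and $1+k_2-k_1$ and covariance $-(k_1k_2)^{1/2}$. Hence $z_1$ and $z_2$ are independent, and

$$z_j\sim N_d(0,(1-\varepsilon_j)I),\qquad \varepsilon_1=k_1,\quad\varepsilon_2=-k_2.$$

If $y$ were drawn from $p_c(y;x)$ instead, then $(x,\zeta)$, and hence $(z_1,z_2)$, would be standard Normal. Therefore

$$L:=\log\frac{p_c(y;x)}{p(y|0)}=\sum_{j=1}^2\left\{\frac{\varepsilon_j\|z_j\|^2}{2(1-\varepsilon_j)}+\frac d2\log(1-\varepsilon_j)\right\}.\tag{6}$$

Let $\tau=\rho\sqrt c$, $a_1=b_1+\tau b_2$ and $a_2=b_2-\tau b_1$. Then

$$x=b_1z_1+b_2z_2,\qquad x+\rho(y-x)=a_1z_1+a_2z_2,$$

and we have $a_1b_1+a_2b_2=1$ and $a_1^2+a_2^2=1+\tau^2$. Since $b_2/b_1=k_1\sqrt c$, the condition $\rho<k_1$ means that $a_2>0$. Thus $t_0:=a_2b_2$ and $t_1:=b_2^2$ satisfy $0<t_0<t_1<1$. For $t_0\le t\le t_1$, define

$$b_1(t)=\sqrt{1-t},\quad b_2(t)=\sqrt t,\quad a_1(t)=\frac{1-t_0}{\sqrt{1-t}},\quad a_2(t)=\frac{t_0}{\sqrt t}.\tag{7}$$

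These functions equal $b_1,b_2,a_1,a_2$ at $t_1$, and $a_j(t_0)=b_j(t_0)$. The path (7) is chosen so that

$$a_1(t)b_1(t),\quad a_2(t)b_2(t)\quad\text{and}\quad b_1(t)^2+b_2(t)^2\quad\text{are constant.}\tag{8}$$

The function $\sigma(t)=a_1(t)^2+a_2(t)^2-1$ has derivative $(1-t_0)^2/(1-t)^2-t_0^2/t^2\ge0$, so it increases from $0$ to $\tau^2$. Finally, put

$$A_t=\sum_ja_j(t)z_j,\quad B_t=\sum_jb_j(t)z_j,\quad U_t=\log P_{\tau^2-\sigma(t)}h,\quad V=\log P_{\tau^2}h,$$

$$\Lambda_t=U_t(A_t)-V(B_t),\qquad L_t=L+\Lambda_t.$$

Then $L_{t_0}=L$ and $L_{t_1}=\log\{\hat p(y;x)/p(y|0)\}$. Below, the derivatives of $U_t$ are evaluated at $A_t$ and those of $V$ at $B_t$.

THEOREM 2. *Suppose that $f''$ is continuous and has compact support in $(0,\infty)$. Let $g(\ell)=e^{2\ell}f''(e^\ell)$ and*

$$\Psi_1(\ell)=\frac1{k_1}\int_\ell^\infty g(s)e^{-(s-\ell)/k_1}ds,\qquad \Psi_2(\ell)=\frac1{k_2}\int_{-\infty}^\ell g(s)e^{-(\ell-s)/k_2}ds.$$

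*Then*

$$r_f(0,p_c)-r_f(0,\hat p)=\frac12\int_{t_0}^{t_1}E[\Psi_1(L_t)M_1+\Psi_2(L_t)M_2]\,dt,\tag{9}$$

*where*

$$\begin{aligned}M_1&=\Big(\frac{1-t_0}{1-t}\Big)^2(-k_1\Delta U_t-\|\nabla U_t\|^2)+(-k_1\Delta V+\|\nabla V\|^2),\\ M_2&=\Big(\frac{t_0}{t}\Big)^2(-k_2\Delta U_t+\|\nabla U_t\|^2)+(-k_2\Delta V-\|\nabla V\|^2).\end{aligned}$$

PROOF. Adding an affine function to $f$ does not change the risk difference, so we may assume that $f(u)=0$ for large $u$. Then $F(\ell)=f(e^\ell)$ is bounded together with $F'$ and $F''$, and $F''-F'=g$. The left-hand side of (9) is $E[F(L_{t_0})]-E[F(L_{t_1})]$.

In this proof $a_j,b_j$ stand for the functions (7), and a dot denotes differentiation in $t$. The heat equation gives $\partial_tU_t=-\frac12\dot\sigma(\Delta U_t+\|\nabla U_t\|^2)$, and $\frac12\dot\sigma=\sum_ja_j\dot a_j$. Hence

$$\dot L_t=\sum_jz_j\cdot G_j-\sum_ja_j\dot a_j(\Delta U_t+\|\nabla U_t\|^2),\qquad G_j:=\dot a_j\nabla U_t-\dot b_j\nabla V.\tag{10}$$

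By Lemma 2, $|\dot L_t|\le C(1+\|z_1\|+\|z_2\|)$ uniformly in $t$, so that $(d/dt)E[F(L_t)]=E[F'(L_t)\dot L_t]$.

Let $\nabla_j$ and $\operatorname{div}_j$ act on $z_j$. We have

$$\operatorname{div}_jG_j=a_j\dot a_j\Delta U_t-b_j\dot b_j\Delta V$$

and

$$\nabla_j\Lambda_t\cdot G_j=(a_j\nabla U_t-b_j\nabla V)\cdot G_j=a_j\dot a_j\|\nabla U_t\|^2+b_j\dot b_j\|\nabla V\|^2.$$

There is no term in $\nabla U_t\cdot\nabla V$, because $a_j\dot b_j+\dot a_jb_j=0$ by (8).

We apply Lemma 3 below to each $E[F'(L_t)z_j\cdot G_j]$. In the resulting expression for $E[F'(L_t)\dot L_t]$, the coefficient of $F'(L_t)$ is

$$\sum_j(\operatorname{div}_jG_j+\nabla_j\Lambda_t\cdot G_j)-\sum_ja_j\dot a_j(\Delta U_t+\|\nabla U_t\|^2)=(\|\nabla V\|^2-\Delta V)\sum_jb_j\dot b_j,$$

which vanishes by (8). The remaining terms give

$$\frac d{dt}E[F(L_t)]=\sum_jE\Big[\Psi_j(L_t)\big\{a_j\dot a_j(\varepsilon_j\Delta U_t+\|\nabla U_t\|^2)+b_j\dot b_j(-\varepsilon_j\Delta V+\|\nabla V\|^2)\big\}\Big].$$

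From (7),

$$a_1\dot a_1=\frac{(1-t_0)^2}{2(1-t)^2},\qquad a_2\dot a_2=-\frac{t_0^2}{2t^2},\qquad b_1\dot b_1=-\frac12,\qquad b_2\dot b_2=\frac12.$$

Thus the expression in braces equals $-M_j/2$, and integration over $t$ gives (9). □

LEMMA 3. *Let $F$ and $\Psi_j$ be as above, and let $G(z_1,z_2)$ be a bounded $C^1$ function with values in $\mathbf R^d$ and with bounded derivatives. Then, for $j=1,2$,*

$$E[F'(L_t)\,z_j\cdot G]=E\big[(F'+\varepsilon_j\Psi_j)(L_t)\operatorname{div}_jG+(F'+\Psi_j)(L_t)\,\nabla_j\Lambda_t\cdot G\big].$$

Lemma 3 is proved in the Appendix.

PROOF OF THEOREM 1. By Lemma 2, the functions $e^{U_t}$ and $e^V$ belong to $\mathcal S_\kappa$. Since $\kappa k_j\ge1$, we have $-k_j\Delta U_t\ge\|\nabla U_t\|^2$ and $-k_j\Delta V\ge\|\nabla V\|^2$. Therefore

$$M_1\ge2\|\nabla V\|^2,\qquad M_2\ge2t_0^2\|\nabla U_t\|^2.$$

Let $f$ be a convex function as in Theorem 2, and put $\bar k=\max(k_1,k_2)$. The substitution $s=\log\gamma$ gives

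$$\Psi_1(\ell)+\Psi_2(\ell)\ge\frac1{\bar k}\int_0^\infty\gamma e^{-\kappa|\ell-\log\gamma|}f''(\gamma)\,d\gamma.$$

Both $\Psi_1$ and $\Psi_2$ are nonnegative. It follows from Lemma 1 and (9) that

$$\int\{e_\gamma(0,p_c)-e_\gamma(0,\hat p)\}f''(\gamma)\,d\gamma\ge\int\delta(\gamma)f''(\gamma)\,d\gamma,\tag{11}$$

where

$$\delta(\gamma)=\frac{t_0^2\gamma}{\bar k}\int_{t_0}^{t_1}E\big[e^{-\kappa|L_t-\log\gamma|}\min(\|\nabla U_t\|^2,\|\nabla V\|^2)\big]\,dt.$$

The functions $e_\gamma$ and $\delta(\gamma)$ are continuous in $\gamma$, and $f''$ in (11) is an arbitrary nonnegative continuous function with compact support. Hence

$$e_\gamma(0,p_c)-e_\gamma(0,\hat p)\ge\delta(\gamma)\qquad\text{for all }\gamma>0.$$

For $t<t_1$, the functions $U_t$ and $V$ are real analytic and nonconstant, so their gradients vanish only on null sets. Since $A_t$ and $B_t$ have Normal densities, $\delta(\gamma)>0$. The theorem now follows from Lemma 1, because $\mu_f\ne0$ when $f$ is not affine. □

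**3. Shrinkage priors universally dominating the Jeffreys prior.** When $c=v_x+v_y$, the solution of (4) is $k_1=k_2=k$, and the class (5) contains Bayesian predictive densities.

THEOREM 3. *Let $\pi$ be a nonconstant positive prior density such that $\pi^{1/k}$ is superharmonic, where $k$ is given by (2). Then $p_\pi$ strictly universally dominates $p_{\mathrm J}$.*

PROOF. Put $w=x+k^2(y-x)$ and $v_w=(1-k^2)v_x$. Completing the square gives

$$\phi_{v_x}(x-\theta)\phi_{v_y}(y-\theta)=\phi_{v_x+v_y}(y-x)\phi_{v_w}(w-\theta).\tag{12}$$

Hence, as in Komaki (2001) and George, Liang and Xu (2006),

$$p_\pi(y|x)=p_{\mathrm J}(y|x)\frac{P_{v_w}\pi(w)}{P_{v_x}\pi(x)}.\tag{13}$$

Take $c=v_x+v_y$, $\rho=k^2<k$ and $h=P_{v_w}\pi$. By Lemma 2, $h$ is a nonconstant element of $\mathcal S_{1/k}$. Since $v_w+\rho^2c=v_x$, the density (13) has the form (5), and Theorem 1 applies. □

In the following, $\pi_q(\theta)=\|\theta\|^{-q}$.

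COROLLARY 1. *The predictive density $p_{\mathrm J}$ can be universally dominated if and only if $d\ge3$. In that case, $p_{\pi_q}$ strictly universally dominates $p_{\mathrm J}$ for*

$$0<q\le(d-2)\Big(\frac m{n+m}\Big)^{1/2}.$$

PROOF. The function $\|\theta\|^{-q/k}$ is superharmonic when $0<q/k\le d-2$. When $d\le2$, $p_{\mathrm J}$ is admissible under the Kullback–Leibler loss [Brown, George and Xu (2008)]. Since $-\log u$ is strictly convex, any predictive density whose Kullback–Leibler risk is nowhere larger then equals $p_{\mathrm J}$ almost everywhere. □

The improvement can be large. The Kullback–Leibler risk of $p_{\mathrm J}$ is $(d/2)\log(1+m/n)$. By (13) and the homogeneity of $\pi_q$, the risk of $p_{\pi_q}$ at $\theta=0$ is smaller by $(q/2)\log(1+m/n)$. Thus, when $m=n$ and $d$ is large, about 70 percent of this risk can be removed while every other $f$-divergence risk that is finite is also reduced at every $\theta$.

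By Minkowski's inequality, the class of priors with superharmonic $\pi^{1/k}$ is closed under sums. Theorem 3 therefore also covers shrinkage toward several points.

Under an $\alpha$-divergence with $-1\le\alpha<1$, the Bayes rule is

$$p_{\pi,\beta}(y|x)\propto\Big\{\int p(y|\theta)^\beta p(x|\theta)\pi(\theta)\,d\theta\Big\}^{1/\beta},\qquad\beta=\frac{1-\alpha}2$$

[Corcuera and Giummolè (1999)]. For the Jeffreys prior, this is $p_c$ with $c=v_y+\beta v_x$. Each of these rules is also universally dominated by a rule of the same type.

COROLLARY 2. *Let $0<\beta\le1$ and $c=v_y+\beta v_x$, and let $k_1$ be given by (4). If $\pi$ is nonconstant and positive and $\pi^{1/(\beta k_1)}$ is superharmonic, then $p_{\pi,\beta}$ strictly universally dominates $p_c$.*

PROOF. By (12) with $v_y/\beta$ in place of $v_y$, the density $p_{\pi,\beta}$ has the form (5) with $\rho=\beta v_x/c$ and $h=(P_{(1-\rho)v_x}\pi)^{1/\beta}$. Here $k_2-k_1=(1-\beta)v_x/c\ge0$, so $\kappa=1/k_1$. Lemma 2 shows that $h$ is a nonconstant element of $\mathcal S_\kappa$. Finally,

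$$\rho(\rho+k_2-k_1)=\rho v_x/c<v_x/c=k_1(k_1+k_2-k_1),$$

and hence $\rho<k_1$. □

Next, we show that Corollary 1 leaves little room for stronger shrinkage.

THEOREM 4. *If $k(d-1)<q<d$, there exist $\theta$ and $\gamma$ such that $e_\gamma(\theta,p_{\pi_q})>e_\gamma(\theta,p_{\mathrm J})$.*

The proof is deferred to the Appendix.

COROLLARY 3. *For any $n$, $m$ and $0<\kappa<1/k$, Theorem 3 with the exponent $\kappa$ in place of $1/k$ is false for all sufficiently large $d$. Stein's prior does not yield universal domination when $k<(d-2)/(d-1)$.*

PROOF. For large $d$, we can choose $q$ with $k(d-1)<q<\min\{d,(d-2)/\kappa\}$. Then $\pi_q^\kappa$ is superharmonic, and Theorem 4 applies. For the second statement, take $q=d-2$. □

For example, Stein's prior fails when $m=n$ and $d\ge5$.

Theorem 1 with $c=v_y$ shows that the plug-in density $p(y|\hat\theta)$ with $\hat\theta=x$ is universally dominated when $d\ge3$. However, the improvement cannot be made by changing the estimator. The following is a version of the Brown–Hwang theorem for the class (1).

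THEOREM 5. *Let $c>0$, and suppose that $\hat\theta(x)\ne x$ on a set of positive measure. Then $\phi_c(y-\hat\theta(x))$ does not universally dominate $p_c$.*

The proof is deferred to the Appendix.

Universal domination thus uses the freedom, available only in prediction, to change the shape of the density.

**4. The Poisson model and discussion.**

4.1. *Independent Poisson observables.* In this subsection, $x_i$ and $y_i$, $i=1,\dots,d$, are independent Poisson variables with means $n\lambda_i$ and $m\lambda_i$, and

$$e_\gamma(\lambda,\hat p)=\sum_xp(x|\lambda)\sum_y\{\gamma p(y|\lambda)-\hat p(y;x)\}_+.$$

For $0\le q<d/2$, let $p^{(q)}$ be the Bayesian predictive distribution based on the prior

$$(\lambda_1+\cdots+\lambda_d)^{-q}(\lambda_1\cdots\lambda_d)^{-1/2}.$$

The Jeffreys prior corresponds to $q=0$. Komaki (2004) proved that, when $d\ge3$, $p^{(d/2-1)}$ is admissible and dominates $p^{(0)}$ under the Kullback–Leibler loss. In view of Corollary 1, one might expect a small $q$ to give universal domination. This is not the case.

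THEOREM 6. *For all $d\ge1$, $n>0$, $m>0$ and $0<q<d/2$, there exist $\lambda\in(0,\infty)^d$ and $\gamma>0$ such that $e_\gamma(\lambda,p^{(q)})>e_\gamma(\lambda,p^{(0)})$.*

The proof is deferred to the Appendix. The obstruction is skewness. In the Normal model, errors of $x$ in opposite directions contribute equally to the lower tail of $T$. In the Poisson model, unusually small counts make the larger contribution, and shrinking them is harmful.

4.2. *Relation to previous work.* The identity (9) is a counterpart, for general $f$, of the risk formulas of Stein (1981) and George, Liang and Xu (2006). Differentiation along a path of Gaussian vectors is a classical device [Slepian (1962)]. The exponential smoothing in Lemma 3 is related to the familiar identities that replace $\chi^2_d$ by $\chi^2_{d+2}$ [see Bock (1975)]. What is new here is the path (7), along which all terms of indefinite sign cancel for every $f$.

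The closest earlier result is that of Maruyama, Matsuda and Ohnishi (2019). They considered densities of the form (5), with $c$ and $\rho$ matched to a given $\alpha$, and obtained superharmonicity conditions for domination under that $\alpha$-divergence. L'Moudden and Marchand (2019) improved plug-in densities simultaneously over ranges of $\alpha$ by expanding the variance. That method cannot improve on $p_{\mathrm J}$ for a class of losses containing the Kullback–Leibler loss, for which its variance is already optimal.

Theorem 3 can also be stated without a loss function. Let $P$ be the law of $(x,y)$, and let $Q$ be the law obtained when $y$ is simulated from $\hat p(y;x)$. Then $e_\gamma=\sup_A\{\gamma P(A)-Q(A)\}$, and the ordering of all $e_\gamma$ is the ordering of dichotomies of Blackwell (1953). Hence, for every $\theta$ and every significance level, the most powerful test for distinguishing simulated from real observations has no more power against $p_\pi$ than against $p_{\mathrm J}$.

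The exponent $1/k$ connects two classical results. As $m/n\to\infty$, it tends to $1$, and the condition of Theorem 3 becomes Stein's condition that the prior be superharmonic. As $m/n\to0$, prediction approaches estimation. The permissible shrinkage then tends to zero by Theorem 4, in agreement with Brown and Hwang (1989).

Some questions remain open. The supremum of the values of $q$ for which $\pi_q$ gives universal domination is located here only in the interval $[k(d-2),k(d-1)]$. For the Poisson model, Theorem 6 does not exclude universal domination by other predictive distributions, and it does not decide admissibility under a single divergence other than the Kullback–Leibler divergence.

## APPENDIX

PROOF OF LEMMA 1. With $f'_+$ denoting the right derivative, Taylor's formula gives

$$f(u)=f'_+(1)(u-1)+\int_{(0,1]}(\gamma-u)_+\,d\mu_f(\gamma)+\int_{(1,\infty)}(u-\gamma)_+\,d\mu_f(\gamma).$$

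Since $E[T|\theta]=1$, we have $E[(T-\gamma)_+|\theta]=e_\gamma-(\gamma-1)$. The lemma follows from Tonelli's theorem. □

PROOF OF LEMMA 2. A superharmonic function is locally integrable, and its spherical means do not increase with the radius. Hence $P_s(h^\kappa)$ is finite everywhere, and so is $P_sh$ by Jensen's inequality.

Up to a Gaussian factor, $P_sh$ is a Laplace transform that converges everywhere. It is therefore real analytic. By uniqueness of Laplace transforms, it is constant only if $h$ is constant almost everywhere, and then the superharmonic function $h^\kappa$ is constant.

Let $d\omega$ be the uniform probability measure on the unit sphere. For every $r>0$, Minkowski's inequality gives

$$\Big\{\int(P_sh)^\kappa(z+r\omega)\,d\omega\Big\}^{1/\kappa}\le\int\phi_s(u)\Big\{\int h^\kappa(z-u+r\omega)\,d\omega\Big\}^{1/\kappa}du\le P_sh(z).$$

Thus $(P_sh)^\kappa$ is superharmonic, and $P_sh$ satisfies (3).

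The Hessian of $U=\log P_sh$ is $-I/s$ plus $s^{-2}$ times a posterior covariance matrix, so its eigenvalues are at least $-1/s$. Together with (3), this gives

$$-d/s\le\Delta U\le-\kappa\|\nabla U\|^2\le0.$$

Hence the gradient and the Hessian of $U$ are bounded, and $P_sh\in\mathcal S_\kappa$.

If $h\in\mathcal S_\kappa$, then $h$ grows at most exponentially, and its first and second derivatives are bounded in absolute value by $Ch$. Convolution preserves these inequalities with the same $C$, which proves the last statement. □

PROOF OF LEMMA 3. We omit the index $j$. The function $\Psi$ is bounded and $C^1$, and it satisfies $\Psi-\varepsilon\Psi'=g=F''-F'$. Put $\Phi=(F'+\varepsilon\Psi)/(1-\varepsilon)$. Then

$$\Phi'=\frac{F'+\Psi}{1-\varepsilon},\qquad\Phi-\varepsilon\Phi'=F'.$$

By (6), $\nabla L_t=\varepsilon z/(1-\varepsilon)+\nabla\Lambda_t$. The function $\Phi(L_t)G$ is bounded, and its derivatives grow at most linearly. Since $z\sim N_d(0,(1-\varepsilon)I)$, Stein's integration by parts gives

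$$E[\Phi(L_t)z\cdot G]=(1-\varepsilon)E[\Phi(L_t)\operatorname{div}G+\Phi'(L_t)\nabla\Lambda_t\cdot G]+\varepsilon E[\Phi'(L_t)z\cdot G].$$

Moving the last term to the left-hand side proves the lemma. □

PROOF OF THEOREM 4. We may assume that $v_x=1$. Define $z_1,z_2$ as in Section 2, with $c=1+v_y$ and with $x-\theta$ and $y-\theta$ in place of $x$ and $y$. Then $N_1=z_1/\sqrt{1-k}$ and $N_2=z_2/\sqrt{1+k}$ are independent standard Normal vectors. By (6) and (13), the likelihood ratios of $p_{\mathrm J}$ and $p_{\pi_q}$ are

$$T_{\mathrm J}=(1-k^2)^{d/2}\exp\Big\{\frac k2(\|N_1\|^2-\|N_2\|^2)\Big\},\qquad T_q=T_{\mathrm J}\frac{P_{v_w}\pi_q(w)}{P_1\pi_q(x)},$$

where

$$x=\theta+\frac{z_1+z_2}{\sqrt2},\qquad w=k\theta+(1-k)x+\sqrt2\,kz_1.$$

Let $\nu=-\{2/(1+k)\}^{1/2}\theta$, and let $R=\|\nu\|$ be large. The positive constants $C_i$ below do not depend on $R$. Consider the event

$$\mathcal E=\{\|N_1\|\le1,\ \|N_2-\nu\|\le1,\ R^2\le\|N_2\|^2\le R^2+1\}.$$

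The conditions on $N_2$ define a set whose volume is of order $R^{-1}$. Hence $\Pr(\mathcal E)\ge C_1R^{-1}e^{-R^2/2}$.

On $\mathcal E$, the vector $x$ is bounded and $w=k\theta+O(1)$. Since $q<d$, we have $P_{v_w}\pi_q(w)=O(\|w\|^{-q})$ as $\|w\|\to\infty$. It follows that $T_q\le C_2R^{-q}e^{-kR^2/2}$ on $\mathcal E$. With $\gamma=2C_2R^{-q}e^{-kR^2/2}$, we obtain

$$e_\gamma(\theta,p_{\pi_q})\ge\tfrac12\gamma C_1R^{-1}e^{-R^2/2}.\tag{14}$$

On the other hand, $T_{\mathrm J}<\gamma$ implies that $\|N_2\|^2>R^2+(2q/k)\log R-C_3$. Since $\Pr(\chi^2_d>s)=O(s^{d/2-1}e^{-s/2})$ as $s\to\infty$,

$$e_\gamma(\theta,p_{\mathrm J})\le\gamma\Pr(T_{\mathrm J}<\gamma)\le\gamma C_4R^{d-2-q/k}e^{-R^2/2}.\tag{15}$$

When $q/k>d-1$, the bound (15) is smaller than the bound (14) for large $R$. □

PROOF OF THEOREM 5. Assume that $v_x=1$, and let $f(u)=u^{-s}-1$, where $s>0$ and $c+s(c-v_y)>0$. The loss of $\phi_c(y-\hat\theta)$ is

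$$K_s\exp(C_s\|\hat\theta-\theta\|^2)-1,\qquad C_s=\frac{s(1+s)}{2\{c+s(c-v_y)\}},$$

for a constant $K_s>0$. As $s$ varies, $C_s$ takes every positive value. Choose $C_s=(1-\epsilon)/2$ with $0<\epsilon<1$. Then $E[\exp(C_s\|x-\theta\|^2)]=\epsilon^{-d/2}$.

There exist a unit vector $u$, a number $\eta>0$ and a bounded set $B$ of positive measure on which $\hat\theta(x)$ is bounded and $u\cdot(\hat\theta(x)-x)\ge\eta$. Take $\theta=-\eta u/\epsilon$. For $x\in B$,

$$C_s\|\hat\theta(x)-\theta\|^2-\tfrac12\|x-\theta\|^2\ge\frac{\eta^2}{2\epsilon}-C,$$

where $C$ does not depend on $\epsilon$. Hence $E[\exp(C_s\|\hat\theta(x)-\theta\|^2)]$ is at least a constant multiple of $\exp\{\eta^2/(2\epsilon)\}$. This exceeds $\epsilon^{-d/2}$ for small $\epsilon$. □

PROOF OF THEOREM 6. Since $e_\gamma$ is continuous in $\lambda\in[0,\infty)^d$, it suffices to prove the inequality at $\lambda=(N/(n+m),0,\dots,0)$ for a large $N$. At this point only $x_1$ and $y_1$ can be nonzero. With $k^2=m/(n+m)$, put

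$$u=\frac{x_1}{(1-k^2)N},\qquad v=\frac{y_1}{k^2N},\qquad w=(1-k^2)u+k^2v.$$

Theorem 1 of Komaki (2004) gives

$$p^{(0)}(y|x)=(1-k^2)^{x_1+d/2}k^{2y_1}\frac{\Gamma(x_1+y_1+1/2)}{\Gamma(x_1+1/2)\,y_1!}$$

and

$$H:=\frac{p^{(q)}(y|x)}{p^{(0)}(y|x)}=(1-k^2)^{-q}\,\frac{\Gamma(x_1+y_1+d/2-q)\Gamma(x_1+d/2)}{\Gamma(x_1+d/2-q)\Gamma(x_1+y_1+d/2)}.$$

Let $T=p^{(0)}(y|x)/p(y|\lambda)$ and $I(u)=u\log u-u+1$, and define

$$J=(1-k^2)I(u)+k^2I(v),\qquad S=(1-k^2)I(u)-I(w).$$

By Stirling's formula, uniformly for $(u,v)$ in compact subsets of $(0,\infty)^2$,

$$\begin{aligned}\log\{p(x|\lambda)p(y|\lambda)\}&=-NJ+O(\log N),\\ \log T&=-NS+O(\log N),\\ H&=(u/w)^q\{1+O(N^{-1})\}.\end{aligned}\tag{16}$$

Put $D=J-S/k$. We have $I(1+s)=s^2/2-s^3/6+O(s^4)$, so the Taylor expansion of $D$ at $(1,1)$ begins with the quadratic form

$$\tfrac12(1+k)\{(1-k)(u-1)+k(v-1)\}^2.$$

This form vanishes exactly on the line $u=1+s$, $v=1-(1-k)s/k$. On this line, $w=1+(1-k)s$ and

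$$D=\frac{(1-k)(1-k^2)}{6k}s^3+O(s^4),\qquad S=k(1-k)s^2+O(s^3).\tag{17}$$

The half-plane $v\le u$ meets the line in the ray $s\ge0$. In a narrow cone around this ray, the cubic part of $D$ is positive and dominates the remainder. In the rest of the half-plane, the quadratic part is positive and dominates. Hence there is a closed square $K\subset(0,\infty)^2$ centered at $(1,1)$ such that

$$D\ge0\qquad\text{on }K\cap\{v\le u\}.\tag{18}$$

By Chernoff's bound, $\Pr\{(u,v)\notin K\}\le4e^{-\eta N}$ for some $\eta>0$. By (17), we can fix a point $(u_0,v_0)$ of the line, in the interior of $K$ and with $s<0$, at which the values of $J$ and $S$ satisfy

$$J_0<S_0/k<\eta.\tag{19}$$

At this point, $u<w$. Take the possible observation for which $(u,v)$ is nearest to $(u_0,v_0)$, and let $\gamma$ be its value of $T$.

The difference $(\gamma-TH)_+-(\gamma-T)_+$ is always at least $-\gamma$, and it is nonnegative unless both $T<\gamma$ and $H>1$. At the chosen observation it equals $\gamma(1-H)$, and $1-H$ has a positive limit by (16). Therefore

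$$e_\gamma(\lambda,p^{(q)})-e_\gamma(\lambda,p^{(0)})\ge\gamma\big\{e^{-NJ_0+O(\log N)}-\Pr(T<\gamma,\ H>1)\big\}.\tag{20}$$

Suppose that $(u,v)\in K$. By (16), $T<\gamma$ implies that $S\ge S_0-O(N^{-1}\log N)$. Also, $H>1$ implies that $v\le u+O(N^{-1})$, and hence that $D\ge-O(N^{-1})$ by (18). Together these give $J\ge S_0/k-O(N^{-1}\log N)$. Since $K$ contains $O(N^2)$ possible observations,

$$\Pr(T<\gamma,\ H>1)\le e^{-NS_0/k+O(\log N)}+4e^{-\eta N}.$$

By (19), the right-hand side of (20) is positive for large $N$. □
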